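\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{{\cal E}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{center}
\textbf{All Loop Vacuum Polarization at Leading Logarithm Order\\
in a Locally de Sitter Background}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
ABSTRACT
\end{center}
We sum the leading infrared logarithms in the photon two-point functions of scalar QED during inflation, to all loop orders. There are two logarithms for each factor of $e^2$. For a massless, minimally coupled scalar, the super-horizon photon wave function is its classical value divided by $1+\Omega\ln(k/H)\tanh[\Omega\ln(aH/k)]$, where $\Omega=e/(\sqrt2\,\pi)$. The known one loop photon mass is the first correction in this series. The $\ell$-loop vacuum polarization carries $2\ell-1$ logarithms on-shell, so higher loops matter as soon as the first one does. We also obtain the electric and magnetic correlators in closed form. The magnetic power is at most doubled. With a small scalar mass or a quartic coupling, a massless photon survives in the de Sitter invariant state, and we compute its weight. The derivation uses the standard factorization of short and long wave lengths, applied to gauge invariant vector operators.

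\section{Introduction}

A free photon does not notice inflation, because it is conformally coupled. Davis, Dimopoulos, Prokopec and T\"ornkvist proposed that a light charged scalar changes this \cite{DDPT}. The growing variance of the scalar should act as a photon mass, and might leave a seed for cosmic magnetic fields.

The setting is the non-dynamical geometry
\be
ds^2=-dt^2+a^2\,d\vec x\cdot d\vec x\;,\qquad a=\exp(Ht)=-\frac1{H\eta}\;,
\ee
and the Lagrangian
\be
{\cal L}=\Bigl[-\tfrac14F_{\mu\nu}F^{\mu\nu}-(D_\mu\phi)^*D^\mu\phi-V(\rho)\Bigr]\sqrt{-g}\;,
\qquad V=m^2\rho+\lambda\rho^2\;.
\ee
Here $D_\mu=\partial_\mu+ieA_\mu$ and $\rho\equiv\phi^*\phi$. The state is released at $t=0$, with its sub-horizon modes in Bunch-Davies vacuum.

Prokopec, T\"ornkvist and Woodard computed the renormalized one loop vacuum polarization for $V=0$ \cite{PTW}. On a classical wave with $H\ll k\ll aH$ it acts like a mass,
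\be
m_\gamma^2=\Omega^2H^2\ln\Bigl(\frac kH\Bigr)\;,\qquad \Omega^2\equiv\frac{e^2}{2\pi^2}\;.\label{oldmass}
\ee
They conjectured that each further loop costs a factor $\alpha\ln(k/H)$, with $\alpha=e^2/4\pi$. The wave function could then be found from the one loop effective field equation. They also asked where the third polarization comes from, and whether the stochastic nature of the scalar matters.

Prokopec and Woodard went on to study the one loop equation \cite{PW}. They found that the vector potential tends to a constant, which they obtained numerically, and that its derivative obeys an Airy equation. The one loop mass was extended to a light massive scalar in \cite{PP}, and mass insertions were resummed in \cite{CWX}. Glavan and Rigopoulos computed one loop field strength correlators in power law inflation and concluded that a nonperturbative treatment is needed \cite{GR}. Prokopec, Tsamis and Woodard summed the series in $e^2\ln a$ for local expectation values \cite{PTsW}. They integrate the photon out and infer its mass from $\langle\phi^*\phi\rangle$. Spectral constraints on photon correlators are given in \cite{LPU}. As far as we know, existing calculations of how the photon propagates use either the one loop kernel or an averaged mass.

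A rough estimate shows why neither suffices. A super-horizon vector of small mass $M$ decays like $\exp(-M^2t/H)$. With $M^2\sim e^2H^2\ln a$, the exponent is of order $e^2\ln^2a$. Moreover, $M^2=2e^2\phi^*\phi$ fluctuates by as much as its mean, and does so coherently over regions larger than the wave length. The average of the exponential is then far from the exponential of the average.

In this paper we sum these double logarithms, including every diagram. For $V=0$ the wave function, relative to its classical value, is
\be
u=\frac1{1+\Omega\ln(k/H)\,\tanh\bigl[\Omega\ln(aH/k)\bigr]}\;.\label{main}
\ee
The precise statement is that the order $e^{2\ell}$ term of $u$ is, at late times, a polynomial of degree $2\ell$ in the two logarithms, and that (\ref{main}) generates its terms of top degree. For $e=0.3$ these become important after $1/\Omega\approx15$ e-foldings, whereas single logarithms need $1/\Omega^2\approx220$.

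Section 2 fixes notation and extracts the leading logarithms of the one loop equation. Section 3 derives and solves the late time evolution of the electric field operator. Section 4 obtains the wave function and the field correlators, for general $V$. Section 5 recovers the vacuum polarization at every loop order and takes it on-shell. Section 6 contains four checks and the open issues.

\section{The one loop equation}

We set $H=1$, so $t=\ln a$. A dot denotes $\partial_t$, and a prime on a function of $\rho$ denotes $\partial_\rho$. We write
\be
\kappa\equiv\frac1{4\pi^2}\;,\qquad\Omega^2=2e^2\kappa\;,\qquad N\equiv\ln k\;,\qquad n\equiv t-N\;.
\ee
Thus $N$ is the time of horizon crossing and $n$ is the time elapsed since then. With $\phi=\sqrt\rho\,\exp(i\theta)=(X_1+iX_2)/\sqrt2$, the gauge invariant vectors we need are
\be
\E_i\equiv F_{ti}\;,\qquad\vec B\equiv\vec\nabla\times\vec A\;,\qquad
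j_i\equiv2\,{\rm Im}(\phi^*D_i\phi)=2\rho\,(\partial_i\theta+eA_i)\;.
\ee
These are co-moving components. They obey
\begin{gather}
\dot{\vec\E}+\vec\E+a^{-2}\,\vec\nabla\times\vec B=-e\vec j\;,\qquad
\dot{\vec B}=\vec\nabla\times\vec\E\;,\label{maxwell}\\
D_t^2\phi+3D_t\phi-a^{-2}D_iD_i\phi+V'\phi=0\;.\label{kg}
\end{gather}

The wave function solves the linearized Schwinger-Keldysh effective field equation. Equivalently, it is the expectation value of the transverse part of $A_i$, to first order in a source which launches a plane wave some fixed number of e-foldings before horizon crossing. That number will not affect the leading logarithms. The classical wave freezes to a constant $A^0_i(\vec x)$, and we write the full response as $u(t)A^0_i$.

For $V=0$, the late time one loop equation is equation (25) of \cite{PW}. Up to an initial value term of order $k^{-2}$ it reads
\be
\ddot u+\dot u+\Omega^2\Bigl\{\bigl(N-\tfrac54+\gamma_E\bigr)u
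-\int_0^t\!dt'\Bigl[{\rm ci}\Bigl(\frac k{a'}\Bigr)-\frac{\sin(k/a')}{k/a'}\Bigr]\dot u(t')\Bigr\}=0\;,
\ee
where $a'\equiv a(t')$. The square bracket falls like $(a'/k)^2$ inside the horizon and tends to $N-t'+\gamma_E-1$ outside. Keeping the most logarithms at each order in $\Omega$ leaves
\be
\dot u+\Omega^2N+\Omega^2\int_N^t\!dt'\,t'\,\dot u(t')=0\;,\qquad u(N)=1\;.\label{oneloop}
\ee
The solution is
\begin{align}
\dot u_{\rm 1\,loop}&=-\Omega^2N\exp\bigl[-\Omega^2(Nn+\tfrac12n^2)\bigr]\;,\label{onesol}\\
u_{\rm 1\,loop}&=1-\Omega^2Nn+\tfrac12\Omega^4\bigl(N^2n^2+\tfrac13Nn^3\bigr)+\dots\label{oneseries}
\end{align}

This suggests how to organize the full theory. We introduce a bookkeeping parameter $\ve$ and count
\be
e^2\sim\ve^2\;,\qquad\lambda\sim\ve^2\;,\qquad m^2\sim\ve\;,\qquad N\sim n\sim\ve^{-1}\;.\label{scaling}
\ee
We shall show that $u$ contains no negative powers of $\ve$. The \emph{leading logarithms} are its terms of order $\ve^0$. The couplings are renormalized at the scale $H$. A mass $m^2\sim e^2$ or a coupling $\lambda\sim e^4$, such as a change of scheme would produce, does not affect these terms.

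\section{Late time operators}

\subsection{Factorization}

At any fixed order in the couplings, a late time correlator is a polynomial in logarithms plus terms which fall like powers of $a$. We call the polynomial its \emph{late time part}. All relations below are between late time parts.

We use one general property of perturbation theory, the de Sitter analogue of the operator product expansion.

\begin{quote}
\emph{Let $Q$ be a gauge invariant group of insertions within a bounded number of e-foldings and Hubble lengths of $(t,\vec x)$. Suppose that everything else in the correlator, including the infrared cutoff of the state, involves only co-moving wave numbers much less than $a$. Then, up to power corrections, $Q$ equals a sum of renormalized, gauge invariant local operators at $(t,\vec x)$. The coefficients have ordinary expansions in the couplings and in $\hbar$. They do not depend on the long scales, and depend on $t$ only through the powers of $a$ required by spatial indices.}
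\end{quote}

The reason for it is familiar. Divide the lines of a diagram into those of wave number at least of order $a$ and those of much smaller wave number. The first kind form a subgraph attached to $Q$. Causality confines this subgraph to the past light cone of $Q$, and its modes oscillate rapidly at much earlier times. The long lines can therefore be Taylor expanded about $(t,\vec x)$. The subgraph is insensitive to the infrared cutoff, so it respects the isometry $t\to t+c$, $\vec x\to\exp(-c)\vec x$. This fixes the time dependence of the coefficients. Dimensional regularization preserves the Ward identities, which assemble the long fields into gauge invariant operators.

This factorization underlies Starobinsky's stochastic formalism \cite{SY}. Cohen and Green recast that formalism as mixing among the operators $\phi^p$ \cite{CG}, and the scalar theory has since been carried beyond leading order in this way \cite{CGPR,BHS}. We borrow their method and apply it to vector operators in a gauge theory. As in that literature, factorization is taken as a property of perturbation theory. We do not claim a mathematically rigorous proof of it.

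Few operators can appear. Outside the horizon the free modes of $\phi$ and $F_{ij}$ freeze, while those of $\dot\phi$ and $F_{ti}$ fall like powers of $a$. The operators which survive are thus polynomials in $\phi$, $\phi^*$, $F_{ij}$ and their spatial covariant derivatives. Every contracted pair of spatial indices costs $a^{-2}$.

The only surviving scalars are therefore the powers $\rho^p$, and the only surviving vectors are $\rho^p\partial_i\rho$ and $\rho^pj_i$. Of these two vectors only the second is odd under charge conjugation, as $\E_i$ is. Let square brackets denote products renormalized at the scale $H$. Taking $Q$ to be each of the left hand sides below gives
\begin{align}
\partial_t[\rho^p]&=\sum_q\tilde\gamma_{pq}\,[\rho^{p+q}]\;,\label{mixs}\\
\partial_t[\rho^pj_i]&=\sum_q\gamma_{pq}\,[\rho^{p+q}j_i]\;,\label{mixv}\\
\E_i&=e\sum_qc_q\,[\rho^qj_i]\;,\label{mixe}
\end{align}
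with constant coefficients.

\subsection{Counting logarithms}

Consider a term in one of these coefficients with $r$ factors of $e^2$ or $\lambda$, and $s$ factors of $m^2$. Restoring $\hbar$ amounts to
\[
e^2\to\hbar e^2\;,\qquad\lambda\to\hbar\lambda\;,\qquad\rho\to\rho/\hbar\;,\qquad j_i\to j_i/\hbar\;.
\]
The term therefore has $L=r-q$ loops. Since $L\geq0$, the sums are finite at each order.

Now use the basis $\ve^p[\rho^p]$ and $\ve^p[\rho^pj_i]$, which amounts to counting $\rho\sim\ve^{-1}$. In this basis the term is of order
\be
\ve^{2r+s-q}=\ve^{\,r+s+L}\;.\label{weight}
\ee
\emph{Each coupling and each loop costs one power of $\ve$.}

The terms of $\gamma$ and $\tilde\gamma$ with $r=s=L=0$ vanish, because classical, free, massless fields freeze. Both matrices are therefore of order $\ve$. Evolving for a time of order $1/\ve$ then produces no negative powers of $\ve$, and the leading logarithms come only from terms with $r+s+L=1$. There are two kinds:
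\begin{enumerate}
\item tree terms of first order in $e^2$, $\lambda$ or $m^2$;
\item one loop terms of the free massless theory.
\end{enumerate}
Any contribution to the mixing which has both a loop and an interaction is subleading. This includes charge renormalization and the effective potential induced by photons. In (\ref{mixe}) only the tree value of $c_0$ is needed.

\subsection{The leading coefficients}

The tree terms follow from the classical equations. Time derivatives of late time parts are of order $\ve$, so (\ref{maxwell}) and (\ref{kg}) give
\be
\E_i=-e\,j_i\;,\qquad D_t\phi=-\tfrac13V'\phi\;.\label{slow}
\ee
Hence $c_0=-1$ and $\dot\rho=-\frac23\rho V'$. Using $[D_t,D_i]=ie\E_i$ we also find
\be
\partial_tj_i=2\,{\rm Im}\Bigl[(D_t\phi)^*D_i\phi+\phi^*D_iD_t\phi\Bigr]+2e\rho\,\E_i
=-\Bigl(\tfrac23V'+2e^2\rho\Bigr)j_i\;.\label{jdot}
\ee

The free one loop terms follow from Wick's theorem. The renormalized coincidence limits are \cite{VF}
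\be
\langle X_aX_b\rangle=\delta_{ab}\,(\kappa t+{\rm const})\;,\qquad\langle X_a\partial_iX_b\rangle=0\;.
\ee
The late time part of a normal ordered product is constant in $t$, because the propagator between separated points tends to $-\frac\kappa2\ln\Delta x^2$, where $\Delta x^2$ is the conformal coordinate interval. All the time dependence comes from self-contractions. So $\partial_t$ acts as $\frac\kappa2\,\partial^2/\partial X_a\partial X_a$ on the undifferentiated fields.

In the free theory $j_i=X_1\partial_iX_2-X_2\partial_iX_1$ is linear in the undifferentiated fields, and $\rho=\frac12X_aX_a$. For any polynomial $F(\rho)$ we then have
\be
\frac\kappa2\frac{\partial^2F}{\partial X_a\partial X_a}=\kappa(\rho F''+F')\;,\qquad
\frac\kappa2\frac{\partial^2(Fj_i)}{\partial X_a\partial X_a}=\kappa(\rho F''+2F')\,j_i\;.\label{wick}
\ee
Gauge invariance supplies the $eA_i$ term in $j_i$.

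For scalars, the two kinds of terms combine into Starobinsky's equation \cite{SY}. That is, $\langle[F(\rho)]\rangle=\int_0^\infty d\rho\,P(t,\rho)F(\rho)$ with
\be
\dot P=\Bigl(\kappa\rho P'+\tfrac23\rho V'P\Bigr)'\;,\qquad P(0,\rho)=\delta(\rho)\;.\label{fp}
\ee
The initial condition holds because $\langle[\rho^p]\rangle$ contains no large logarithm at $t=0$.

For vectors they combine into
\be
\partial_t[Fj_i]=[({\cal G}F)\,j_i]\;,\qquad
{\cal G}F\equiv\kappa(\rho F''+2F')-\tfrac23V'(\rho F'+F)-2e^2\rho F\;.\label{gen}
\ee
The charge is absent from (\ref{fp}) but present in (\ref{gen}). This is why the scalar expectation values of \cite{PTsW} have one logarithm for each $e^2$, while the photon has two.

\subsection{Solving the evolution equation}

Equations (\ref{slow}) and (\ref{gen}) express the electric field at time $N+n$ through operators at time $N$,
\be
\E_i(N+n)=-e\,[f(n,\rho)\,j_i](N)\;,\qquad f\equiv\exp(n{\cal G})\,1\;.
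\ee
Since $(\rho F)''=\rho F''+2F'$, we can write
\be
{\cal G}F={\cal D}(\rho F)\;,\qquad{\cal D}\equiv\kappa\,\partial_\rho^2-\tfrac23V'\partial_\rho-2e^2\;.
\ee
Define $Z(n,\rho)\equiv1-2e^2\rho\int_0^ndn'f(n',\rho)$. Then
\[
{\cal D}Z=-2e^2-2e^2\int_0^ndn'\,{\cal G}f=-2e^2f\;,
\]
while $\dot Z=-2e^2\rho f$. It follows that
\be
\dot Z=\rho\Bigl(\kappa Z''-\tfrac23V'Z'-2e^2Z\Bigr)\;,\qquad Z(0,\rho)=1=Z(n,0)\;.\label{Zeq}
\ee
This equation generates the series of leading logarithms. We sum the series by taking the bounded solution, just as one uses the normalized solution of (\ref{fp}).

The magnetic field follows by integrating the second of equations (\ref{maxwell}). For any $h(\rho)$ with $h(0)=0$,
\be
\vec\nabla\times\Bigl(\frac h\rho\,\vec j\Bigr)=2eh\vec B+2h'\vec W\;,\qquad
\vec W\equiv-i(\vec D\phi)^*\times\vec D\phi=\vec\nabla\rho\times(\vec\nabla\theta+e\vec A)\;.
\ee
Loop corrections to this identity are subleading by (\ref{weight}). Taking $h=1-Z$ gives our operator solution,
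\be
\vec\E(N+n)=\Bigl[\frac{\dot Z}{2e\rho}\,\vec j\Bigr](N)\;,\qquad
\vec B(N+n)=\Bigl[Z\vec B+\frac{Z'}e\,\vec W\Bigr](N)\;.\label{opsol}
\ee
Both terms in $\vec B$ are of order $\ve^0$, since $Z'\sim\ve$.

\section{Photon two-point functions in de Sitter}

\subsection{Matching at horizon crossing}

It remains to evaluate (\ref{opsol}) in the correlators of interest. For this we use factorization a second time. The group $Q$ now consists of all the insertions at the scale $k$, including the part of the source within the past light cone. The long scale is the infrared cutoff of the state.

At $n=0$ each correlator is then a sum of the moments $\langle[\rho^p]\rangle$ at time $N$, with coefficients free of logarithms. The $\hbar$ counting behind (\ref{weight}) applies again. Every extra coupling or loop costs a power of $\ve$, so we need only the lowest nonvanishing graph in a constant scalar background. We denote the average over $P(N,\rho)$ by $\langle\dots\rangle_N$.

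Consider first the wave function. A transverse wave does not perturb a constant scalar at linear order, because the source for that perturbation is proportional to $\partial_iA_i$. The lowest graphs therefore give $\langle A_i\rangle=A^0_i$ and
\be
\langle[Fj_i]\rangle=2e\,\langle\rho F\rangle_N\,A^0_i\;.
\ee
Substitution in (\ref{opsol}) gives $\dot u=\langle\dot Z\rangle_N$, and hence
\be
u=\langle Z(n,\rho)\rangle_N\;.\label{ugen}
\ee
The same argument applies to an impulse delivered at a time $t'$ when the mode is already outside the horizon. So (\ref{ugen}) also gives the super-horizon retarded propagator, relative to its classical value, on setting $N=t'$ and $n=t-t'$.

Now take two points at time $t$ with co-moving separation $r$, and put $N=-\ln r$ and $n=\ln(ar)$. Each operator evolves by (\ref{opsol}). With $I_{ij}\equiv\delta_{ij}-2\hat r_i\hat r_j$, the free correlators are
\be
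\langle\partial_iX_a\,\partial_jX_b\rangle_0=\delta_{ab}\frac{\kappa I_{ij}}{r^2}\;,\quad
\langle B_iB_j\rangle_0=-\frac{4\kappa I_{ij}}{r^4}\;,\quad
\langle W_iW_j\rangle_0=-\frac{2\kappa^2I_{ij}}{r^4}\;.\label{free}
\ee
The last follows from the first, using $\vec W=\vec\nabla X_1\times\vec\nabla X_2$ and $\epsilon_{ikl}\epsilon_{jmn}I_{km}I_{ln}=-2I_{ij}$. The lowest graphs give
\begin{align}
\langle[F_1j_i]\,[F_2j_j]\rangle&=\langle2\rho F_1F_2\rangle_N\;\kappa I_{ij}/r^2\;,\\
\langle[F_1B_i]\,[F_2B_j]\rangle&=\langle F_1F_2\rangle_N\,\langle B_iB_j\rangle_0\;,\\
\langle[F_1W_i]\,[F_2W_j]\rangle&=\langle F_1F_2\rangle_N\,\langle W_iW_j\rangle_0\;.
\end{align}
No tree graph involves $\vec W$, because it is at least quadratic in fluctuations about a homogeneous scalar. For the same reason the mixed $BW$ correlator begins at one loop. It is of order $e\langle F_1F_2\rangle_N$, which is subleading.

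Inserting these results in (\ref{opsol}) gives
\begin{align}
\langle B_iB_j\rangle&=R_B\,\langle B_iB_j\rangle_0\;,&
R_B&=\Bigl\langle Z^2+\frac\kappa{2e^2}Z'^2\Bigr\rangle_N\;,\label{RB}\\
\langle\E_i\E_j\rangle&=R_E\,\frac{\kappa I_{ij}}{r^2}\;,&
R_E&=\Bigl\langle\frac{\dot Z^2}{2e^2\rho}\Bigr\rangle_N\;.\label{RE}
\end{align}
The leading logarithms of all three quantities are thus determined by the linear equations (\ref{fp}) and (\ref{Zeq}).

\subsection{The massless scalar}

Set $\lambda=0$, keeping $\beta\equiv m^2/3$ for later use. Both equations are solved by exponentials, as is usual for diffusions of this type \cite{Feller},
\be
Z=\exp\Bigl(-\frac{b(n)\rho}\kappa\Bigr)\;,\qquad
P=\frac1{\kappa v(N)}\exp\Bigl(-\frac\rho{\kappa v(N)}\Bigr)\;.
\ee
Substitution gives $\dot b=\Omega^2-2\beta b-b^2$ and $\dot v=1-2\beta v$, with $b(0)=v(0)=0$. Hence
\be
b=\frac{\Omega^2}{\beta+\omega\coth(\omega n)}\;,\qquad
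v=\frac{1-\exp(-2\beta N)}{2\beta}\;,\qquad\omega\equiv\sqrt{\Omega^2+\beta^2}\;.
\ee
The averages are elementary,
\be
u=\frac1{1+bv}\;,\qquad R_B=\frac{1+b^2/\Omega^2}{1+2bv}\;,\qquad
R_E=\frac{\dot b^2\,v}{\Omega^2(1+2bv)^2}\;.\label{gauss}
\ee

For $m=0$ we have $v=N$ and $b=\Omega T$, where $T\equiv\tanh(\Omega n)$. This gives (\ref{main}) and its two companions,
\be
u=\frac1{1+\Omega NT}\;,\qquad R_B=\frac{1+T^2}{1+2\Omega NT}\;,\qquad
R_E=\frac{\Omega^2N(1-T^2)^2}{(1+2\Omega NT)^2}\;.\label{massless}
\ee
The wave function begins
\be
u=1-\Omega^2Nn+\Omega^4\bigl(N^2n^2+\tfrac13Nn^3\bigr)+\dots\label{series}
\ee
Its order $e^4$ term is twice that of (\ref{oneseries}). So the two loop vacuum polarization contributes exactly as much as the iterated one loop term.

For $\Omega n\gg1$ the wave freezes at $u=1/(1+\Omega N)$. The one loop solution (\ref{onesol}) also freezes, but at a different value. It gives $1-\sqrt{\pi/2}\,\Omega N$ for small $\Omega N$ and $1/(\Omega N)^2$ for large $\Omega N$. In the same regime the physical electric field $\E_i/a$ falls like $a^{-1-2\Omega}$, with an exponent of first order in $e$.

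The magnetic correlator obeys $R_B<2$ for all $N,n\geq0$. Its secular growth at one loop therefore saturates before the vacuum power has doubled.

The electric correlator is purely longitudinal, because $I_{ij}/r^2=\partial_i\partial_j\ln r$. It comes from the term $2\rho\,\partial_i\theta$ in the current. This confirms the suggestion of \cite{PTW} that the scalar phase supplies the third polarization.

\subsection{De Sitter invariant states}

If $V$ grows at large $\rho$ we can take $N\to\infty$. Then
\be
P\propto\exp\Bigl(-\frac{2V}{3\kappa}\Bigr)\;,\qquad P\,{\cal D}Z=\kappa(PZ')'-2e^2PZ\;.\label{equil}
\ee

For $\lambda=0$ and $m^2>0$, put $v=1/(2\beta)$ in (\ref{gauss}). With $\xi\equiv(\omega-\beta)/(\omega+\beta)$ one finds
\be
u=(1-\xi)\,\frac{1+\xi\exp(-2\omega n)}{1-\xi^2\exp(-2\omega n)}
=1-\xi+(1-\xi^2)\sum_{p=1}^\infty\xi^{2p-1}\exp(-2p\omega n)\;.\label{tower}
\ee
A light Proca field has $u=\exp(-M^2n)$. So (\ref{tower}) describes a massless photon of weight $1-\xi$, together with a tower of vectors with $M_p^2=2p\omega H^2$. The weights are positive and sum to one. The mean of $M^2$ is $-\dot u(0)H^2=3e^2H^4/(4\pi^2m^2)$. This is the one loop mass of \cite{PP}, which is thus the first moment of a spectrum.

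A massless photon survives for any such $V$. Let $Z_*$ be the positive, decreasing solution of ${\cal D}Z_*=0$ with $Z_*(0)=1$. By the maximum principle the solution of (\ref{Zeq}) decreases with $n$ and stays between $Z_*$ and $1$. Its limit is a bounded solution of ${\cal D}Z=0$ which equals one at the origin. The second solution of that equation is unbounded, so the limit is $Z_*$. Integrating the second relation in (\ref{equil}) gives the weight,
\be
u(\infty)=\langle Z_*\rangle=-\frac\kappa{2e^2}\,P(0)\,Z_*'(0)>0\;.
\ee
This holds even for a symmetry breaking potential, although $P(0)$ can then be very small.

For $V=\lambda\rho^2$, set $x=\rho\sqrt{4\lambda/(3\kappa)}$ and $\zeta=3e^2/(4\lambda)$. The distribution is $\sqrt{2/\pi}\,\exp(-x^2/2)\,dx$, and the equation becomes $(\partial_x^2-x\partial_x-2\zeta)Z_*=0$. A partial integration verifies the solution
\be
Z_*=\frac{2^{1-\zeta}}{\Gamma(\zeta)}\int_0^\infty ds\;s^{2\zeta-1}\exp\bigl(-\tfrac12s^2-xs\bigr)\;.
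\ee
Its slope at $x=0$ is $-\sqrt2\,\Gamma(\zeta+\frac12)/\Gamma(\zeta)$. Therefore
\be
u(\infty)=\frac{\Gamma\bigl(\frac12+\frac{3e^2}{4\lambda}\bigr)}{\sqrt\pi\;\Gamma\bigl(1+\frac{3e^2}{4\lambda}\bigr)}\;.\label{gammas}
\ee
By (\ref{dsrel}) below, this is also the fraction of the vacuum magnetic power which survives. It depends only on the ratio $e^2/\lambda$, so the effect persists at arbitrarily weak coupling.

\section{The vacuum polarization on-shell}

We return to $V=0$ and extract the one-particle-irreducible kernel. For a super-horizon mode, add a slowly varying transverse source $S$ to the right hand side of the first of equations (\ref{maxwell}). By the remark after (\ref{ugen}), the response is $A(t)=\int^tdt'\,u\,S(t')$, with $u$ evaluated at $N=t'$ and $n=t-t'$. Differentiating gives
\be
\dot A=S-K*S\;,\qquad
K(t,t')=\frac{\Omega^2t'}{\bigl[\cosh\Omega(t-t')+\Omega t'\sinh\Omega(t-t')\bigr]^2}\;,\label{K}
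\ee
where $*$ denotes integration over the earlier time.

The effective field equation is the inverse of this relation. Since $\ddot A$ is subleading, it reads $\dot A+\sigma*\dot A=S$, where
\be
\int d^4x'\,\bigl[{}^i\Pi^j_{\rm ret}\bigr](x;x')A_j(x')=-a^2\,(\sigma*\dot A_i)\;,\qquad
\sigma=K+K*K+K*K*K+\dots\label{sigma}
\ee
The integral on the left is in conformal coordinates, as in \cite{PTW}. Equations (\ref{K}) and (\ref{sigma}) give the leading logarithms of the retarded vacuum polarization at every loop order. The first two terms are
\be
\sigma(t,t')=\Omega^2t'-\tfrac12\Omega^4\,t'\,(t^2-t'^2)+O(\Omega^6)\;.\label{twoloop}
\ee

To go on-shell, let $-a^2m_\gamma^2(t)A_i^0$ be the integral of the vacuum polarization against the classical wave. The full wave differs from the classical one by $(u-1)A_i^0$, which builds up slowly after horizon crossing. The effective field equation is therefore $\dot u+m_\gamma^2+\sigma*\dot u=0$. With $\dot u=-K(t,N)$ this gives
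\[
m_\gamma^2=(K+\sigma*K)(t,N)=\sigma(t,N)\;.
\]
Restoring $H$, we have
\be
m_\gamma^2=\frac{e^2H^2}{2\pi^2}\ln\Bigl(\frac kH\Bigr)
\Bigl\{1-\frac\alpha\pi\Bigl[\ln^2a-\ln^2\Bigl(\frac kH\Bigr)\Bigr]+O(\alpha^2)\Bigr\}\;.\label{newmass}
\ee

The $\ell$-loop term of $\sigma$ is homogeneous of degree $2\ell-1$ in $N$ and $n$. To see that it never vanishes, keep only the highest power of $N$ at each order. Then $K\to\Omega^2N/(1+\Omega^2Nn)^2$, and the products in (\ref{sigma}) become convolutions in $n$.

Take the Laplace transform term by term, with variable $s$, and put $z=-\Omega^2N/s$. This gives $1-\widehat K=\sum_{\ell\geq0}\ell!\,z^\ell$. Every permutation is a unique concatenation of indecomposable ones, so
\be
1+\widehat\sigma=\Bigl(\sum_{\ell\geq0}\ell!\,z^\ell\Bigr)^{-1}=1-\sum_{\ell\geq1}C_\ell\,z^\ell\;,
\ee
where $C_\ell=1,1,3,13,\dots$ counts the indecomposable permutations of $\ell$ objects. The $\ell$-loop term of $m_\gamma^2$ therefore contains
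\be
(-1)^{\ell-1}\frac{C_\ell}{(\ell-1)!}\,\Omega^{2\ell}N^\ell n^{\ell-1}\;,\qquad C_\ell\geq1\;.
\ee

Each further loop thus brings the factor $\alpha\ln(k/H)$ anticipated in \cite{PTW}, but multiplied by $\ln(aH/k)$. That product is the same quantity which measures the one loop change in the wave function. The condition $\alpha\ln(k/H)<1$ therefore does not justify the one loop equation.

\section{Discussion}

We have obtained an all-orders result from a short calculation, so it is important to test it. Here are four checks, each against something known independently of Section 3.

The first is the exact one loop kernel. The first terms of (\ref{twoloop}) and (\ref{newmass}) reproduce the memory integral in (\ref{oneloop}) and the mass (\ref{oldmass}). We also predict
\[
R_B=1-2\Omega^2Nn+\Omega^2n^2+\dots
\]
The middle term is the damping of each of the two fields. The last term should come from current fluctuations, which can be read from the renormalized vacuum polarization of \cite{PTW}. At spacelike separation $i[{}^i\Pi^j]=-e^2a^2a'^2\langle j_ij_j\rangle$. With $\Lambda\equiv\ln r^2$, its leading late time term is, up to gradients,
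\be
\frac{e^2a^2a'^2}{8\pi^4}\,\delta_{ij}\Bigl[\frac{\frac12\Lambda+1}{r^2}-\nabla^2\Bigl(\frac{\Lambda^2}8+\frac\Lambda2\Bigr)\Bigr]
=-a^2a'^2\,\Omega^2\,\frac{\kappa\,\delta_{ij}}{r^2}\;.
\ee
The vacuum correlator of $A_i$ is $\kappa\delta_{ij}/r^2$ up to gradients. The induced potential $-enj_i$ therefore adds $\Omega^2n^2$ to $R_B$, as required.

The second check is diagrammatic and holds at every order. Add a constant $\kappa c$ to the massless scalar propagator, which is a permissible change of state. This shifts $v$ to $N+c$ in (\ref{gauss}), so we predict the term $(-\Omega^2cn)^\ell$ at $\ell$ loops.

To compute this term directly, replace $\ell$ scalar lines of an $\ell$-loop graph by the constant. Any piece disconnected from the observation point cancels in the Schwinger-Keldysh sum, so what remains is a tree with constant scalar legs. For a transverse photon the only such tree is a chain of $\ell$ seagulls. This is the $\ell$-th term in the mass expansion of a Proca wave, whose leading logarithm is $(-\Omega^2cn)^\ell/\ell!$. There are $\ell!$ ways to pair the scalar legs, which gives the predicted result. Iterating the one loop kernel supplies only one of these pairings.

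The third check uses $N_f$ massless scalars, with $\rho$ and $j_i$ summed over flavors. The only change in (\ref{gen}) is $2F'\to(N_f+1)F'$. The solution becomes
\[
f=\cosh^{-N_f-1}(\Omega n)\,\exp(-\Omega T\rho/\kappa)\;,
\]
and the distribution is $P\propto\rho^{N_f-1}\exp[-\rho/(\kappa N)]$. Hence
\be
\dot u=-2e^2\langle\rho f\rangle_N=-\frac{N_f\,\Omega^2N}{\bigl[\cosh\Omega n+\Omega N\sinh\Omega n\bigr]^{N_f+1}}\;.
\ee
For $N_f\to\infty$ at fixed $N_f\Omega^2$ the one loop equation is exact. In that limit our result tends to (\ref{onesol}), with $\Omega^2$ replaced by $N_f\Omega^2$.

The fourth check is de Sitter invariance, whose special conformal generators we have not used. Let $y=aa'\Delta x^2$ be the invariant length function. Up to pure gauge terms, an invariant photon correlator contains a single function \cite{DFMMR},
\be
\langle A_\mu(x)A_\nu(x')\rangle=-\frac\kappa2\,\frac{U(\ln y)}y\,\partial_\mu\partial'_\nu y\;.\label{inv}
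\ee
Here $U$ is analytic off the cut $y\leq0$, and $U=1$ for the free photon. At leading logarithm order $U$ varies slowly. All three of our quantities can be computed from it:
\begin{itemize}
\item The spatial components of (\ref{inv}) are $\kappa U\delta_{ij}/\Delta x^2$. At equal times $\ln y=2n$, so $R_B=U(2n)$.
\item The response at $k\to0$ is the spatial integral of the discontinuity of these components. In the variable $r^2$ the contour can be moved to the circle $|r^2-\Delta\eta^2|=\Delta\eta^2$. There $\ln y=t-t'+O(1)$, so $u=U(n)$.
\item Expression (\ref{inv}) is gauge equivalent to $-\frac\kappa2(U-U')\,\partial_\mu\ln y\;\partial'_\nu\ln y$. Using $\ln y\to t+t'+\ln r^2$ and forming the electric components gives $R_E=-U'(2n)$.
\end{itemize}
Invariance therefore demands
\be
R_B(n)=u(2n)\;,\qquad R_E(n)=-\dot u(2n)\;.\label{dsrel}
\ee

To test this, write $Z_n\equiv Z(n,\rho)$ and define
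\be
(Z_n,Z_{n'})\equiv\int_0^\infty d\rho\,P\Bigl[Z_nZ_{n'}+\frac\kappa{2e^2}Z'_nZ'_{n'}\Bigr]\;,
\ee
with the equilibrium distribution (\ref{equil}). Differentiate with respect to $n$ and integrate by parts. There is no surface term, because $\dot Z$ vanishes at $\rho=0$. By (\ref{equil}) and (\ref{Zeq}),
\be
\partial_n(Z_n,Z_{n'})=-\frac1{2e^2}\int_0^\infty d\rho\,P\,\dot Z_n\,{\cal D}Z_{n'}
=-\Bigl\langle\frac{\dot Z_n\dot Z_{n'}}{2e^2\rho}\Bigr\rangle\;.\label{symm}
\ee
The right hand side is symmetric, so $(Z_n,Z_{n'})$ depends only on $n+n'$. Setting $n'=0$ identifies it as $u(n+n')$. Setting $n'=n$ in this identity and in (\ref{symm}) gives both relations (\ref{dsrel}), for every $e$, $m^2$ and $\lambda$.

This agreement is not automatic. The factor $\kappa/2e^2$ in (\ref{RB}) came from the ratio of two free correlators in (\ref{free}). The argument works only because it equals the ratio of the diffusion and damping coefficients in (\ref{Zeq}), which were computed separately.

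The operator solution suggests a picture of why some flux survives. The wave is damped where the scalar is large, but $Z=1$ where it vanishes. Moreover, integrating $Z'\vec W/e$ over the whole $\phi$ plane gives one flux quantum, of magnitude $2\pi/e$. The surviving flux thus gathers on vortices of the long wave length scalar, which inflation continually creates. That vortices can make a Higgsed photon look massless on large scales was pointed out in flat space in \cite{ADG}.

Three issues remain open. We have not computed the first subleading logarithms, which are of relative order $\ve$ and require the mixing terms with $r+s+L=2$. Our late time limits are taken after the limit (\ref{scaling}), so for $V=0$ we do not reach the epoch $\ln a\sim1/e^2$, when the photon reacts back on the scalar \cite{PTsW}. Finally, the bound $R_B<2$ applies during inflation, and we have not followed the fields through reheating.

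\end{document}
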